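\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{On the number of powers of $3$ with few binary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11A63, 11J86, 11J87}
\keywords{Digital problems, $S$-units, linear forms in logarithms, Subspace Theorem}

\begin{abstract}
We prove that the number of powers of $3$ with at most $k$ nonzero binary digits is $k^{1+o(1)}$. More generally, we bound, with the optimal exponent, the number of integers with a piecewise periodic base-$b$ representation in any coset of a finitely generated multiplicative group independent of $b$.
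\end{abstract}

\maketitle

\section{Introduction and results}\label{sec1}

This note is concerned with the following question:

\medskip
{\it How many powers of $3$ have at most $k$ nonzero binary digits?}
\medskip

Let $s_2(x)$ be the number of nonzero binary digits of $x$, and let $F(k)$ be the number of integers $m\ge0$ with $s_2(3^m)\le k$. The powers of $3$ below $2^k$ show that $F(k)\ge k(\log 2)/(\log 3)$. One expects about half of the digits of $3^m$ to be nonzero, and hence $F(k)$ to be of order $k$.

Senge and Straus \cite{SS73} proved that $F(k)$ is finite. Stewart \cite{Ste80} showed that $s_2(3^m)\gg(\log m)/(\log\log m)$, which gives
$$
F(k)\le\exp\bigl(O(k\log k)\bigr);
$$
see also \cite{BuKa18}. Dimitrov and Howe \cite{DiHo21} established that $F(22)=26$. We know of no polynomial upper bound for $F(k)$ in the literature. Our first result gives one, with the expected exponent.

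\begin{theorem}\label{thm3}
For every $\eps>0$, there exists $C(\eps)$ such that, for every $k\ge1$, at most $C(\eps)k^{1+\eps}$ powers of $3$ have at most $k$ nonzero binary digits.
\end{theorem}

No restriction is put on the size of the powers. Equivalently, if the numbers $s_2(3^m)$, $m\ge0$, are arranged in non-decreasing order, then the $j$-th of them is $j^{1+o(1)}$. In particular, we get a lower bound along an arbitrary set of exponents, however thin.

\begin{corollary}\label{corset}
Let $0<\eps<1$. In any set of $M$ non-negative integers, all but $O_\eps(M^{1-\eps/2})$ elements $m$ satisfy $s_2(3^m)>M^{1-\eps}$.
\end{corollary}

For instance, $s_2(3^p)>p^{1-\eps}$ holds for almost all prime numbers $p$.

Other notions of a simple representation have been studied recently. Bugeaud \cite{Bu26} proved that the binary representation of a large power of $3$ cannot have small block complexity, and that it cannot be a high power of a word. Stephan \cite{Step26} extended Stewart's bound to the number of positions at which a fixed period is broken. Our general theorem counts the integers whose representation consists of few periodic pieces, the periods being allowed to vary.

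A word $w_1\ldots w_n$ has period $P$ if $w_i=w_{i+P}$ for $1\le i\le n-P$. Given a base $b\ge2$, we call a positive integer \emph{$(k,P)$-simple} if its base-$b$ representation is a concatenation of at most $k$ words, each of which has a period at most $P$. An integer with at most $k$ nonzero digits is $(2k,1)$-simple, and an integer with fewer than $k$ digit changes is $(k,1)$-simple.

\begin{theorem}\label{main}
Let $b\ge2$ be an integer. Let $\Gamma$ be a finitely generated multiplicative group of positive rational numbers, of rank $r\ge1$, which contains none of $b,b^2,b^3,\ldots$ For every $\eps>0$, there exists $C$, depending only on $b$, $\Gamma$ and $\eps$, such that, for all positive integers $a$, $k$, $P$, the set $a\Gamma$ contains at most
$$
C\,P^r\,k^{r+\eps}
$$
integers which are $(k,P)$-simple.
\end{theorem}

Theorem \ref{thm3} follows by taking $b=2$, $\Gamma=3^{\Z}$ and $a=P=1$. Theorem \ref{main} applies equally to the ternary or decimal digits of the powers of $2$. As $C$ is independent of $a$, a single bound holds for all the geometric progressions with a given ratio. Neither $P^r$ nor $k^r$ can be replaced by a smaller power: every positive integer below $b^{kP}$ is $(k,P)$-simple, and $\Gamma$ contains $\gg(kP)^r$ of them when it is generated by integers.

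For a finite set $S$ of prime numbers, an integral $S$-unit is a positive integer with no prime divisor outside $S$.

\begin{corollary}\label{corS}
Let $b\ge2$ be an integer and $S$ a finite set of prime numbers. Put $r=|S|-1$ if $S$ contains all the prime divisors of $b$, and $r=|S|$ otherwise. Assume that $r\ge1$. Then the number of integral $S$-units which are not divisible by $b$ and have at most $k$ nonzero digits in base $b$ is $k^{r+o(1)}$, as $k$ tends to infinity.
\end{corollary}

The closest earlier work that we know concerns typical exponents. Kadyrov \cite[Theorem 1.6]{Ka26} proved that, if $b,g_1,\ldots,g_r$ are multiplicatively independent and $r\ge4$, then most of the products $ag_1^{v_1}\cdots g_r^{v_r}$ with $0\le v_i<V$ contain any given block of digits $\gg V$ times. In \cite[Section 1.2]{Ka26} he also reports, for powers of a single integer, estimates on average and density-one estimates for the number of digit changes, in a preprint of Liu and in online notes which we have not consulted. We therefore claim no priority for the density-one statement obtained by applying Corollary \ref{corset} to $\{1,\ldots,M\}$. Such a statement gives no upper bound for $F(k)$, since the exponents counted by $F(k)$ could a priori be as large as $\exp(ck\log k)$.

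Let us describe the proof. We attach a rational number to each long periodic run of digits; for constant runs, this device is also used in \cite{Ka26} and in the notes cited there. We then count, at every scale $h$, the windows of length about $h$ to which no such number can be attached. If $x'/x$ is in $\Gamma$ and has about $H$ digits, then this count grows, for $x$ or for $x'$, when the scale drops from $H$ to $h=2^{-t}H$. For bounded $t$, the Subspace Theorem gives the best possible rate of growth. For arbitrary $t$, Baker's theory gives a factor $t/\log t$. The second estimate is the main new point. Stewart's argument starts from an end of the representation, that is, next to an infinite run of zeros. We create a long run of zeros in the middle of the representation by multiplying by an auxiliary integer, and so obtain Stewart's gain in every window. The exponent $1$ in Theorem \ref{thm3} is reached because $\sum_t(t/\log t)^{-\sigma}$ converges for every $\sigma>1$.

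\section{Singular positions}\label{sec2}

From now on, $b$ and $\Gamma$ are as in Theorem \ref{main}. For a nonzero rational number $z=z_1/z_2$ in lowest terms, put
$$
\hgt(z)=\log_b\max\{|z_1|,|z_2|\}=\frac12\Bigl(\bigl|\log_b|z|\bigr|+\sum_p\bigl|\log_b|z|_p\bigr|\Bigr).
$$
We have $\hgt(1/z)=\hgt(z)$ and $\hgt(zz')\le\hgt(z)+\hgt(z')$. The group generated by $\Gamma$ and $b$ is isomorphic to $\Z^{r+1}$, and the second expression shows that $\hgt$ extends to a norm on $\R^{r+1}$. Hence the exponents of an element $u$ of $\Gamma$ in a fixed basis are $O(\hgt(u))$, and there exists $\kappa$ in $(0,1]$, depending only on $b$ and $\Gamma$, such that
\begin{equation}\label{kappa}
\hgt(ub^n)\ge\kappa\,\hgt(u),\qquad u\in\Gamma,\ n\in\Z.
\end{equation}

Let $J\ge2$ be an integer, to be chosen in Section \ref{sec4}, and put $\theta=2^{-J}$. A \emph{scale} is a power of $2$ at least equal to $16$. Let $x$ be a positive integer and $h$ a scale. An integer $n$ is \emph{$h$-regular} for $x$ if there exist a rational number $\rho$ and an integer $q$ with
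\begin{equation}\label{reg}
1\le q\le b^{\theta h},\qquad q\rho\in b^{n+h}\Z,\qquad |x-\rho|\le b^{n-h}.
\end{equation}
Otherwise, $n$ is \emph{$h$-singular} for $x$. We write $N(x,h)$ for the number of multiples of $h$ which are $h$-singular for $x$.

\begin{lemma}\label{basic}
Let $x$ be a positive integer and let $h\le H$ be scales.
\begin{enumerate}
\item[(i)] If $n$ and $n'$ are $h$-regular for $x$ and $|n-n'|\le h$, then the corresponding numbers $\rho$ in \eqref{reg} are equal.
\item[(ii)] We have $1\le N(x,h)<\infty$.
\item[(iii)] If a multiple $n$ of $H$ is $H$-singular for $x$, then $(n-H,n+H)$ contains a multiple of $h$ which is $h$-singular for $x$. Consequently, $N(x,H)\le2N(x,h)$.
\item[(iv)] If $x$ is $(k,P)$-simple and $P\le\theta h$, then $N(x,h)\le2k+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume that $n\le n'$, and let $(\rho,q)$ and $(\rho',q')$ be the corresponding pairs. The number $qq'(\rho-\rho')$ lies in $b^{n+h}\Z$, and its absolute value is at most $2b^{n+2\theta h}<b^{n+h}$. Hence it is zero.

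(ii) We can take $\rho=x$ if $n\le-h$, and $\rho=0$ if $b^{n-h}\ge x$. Thus $N(x,h)$ is finite. It is not zero, by (i).

(iii) Suppose that all the multiples of $h$ in this interval are $h$-regular. By (i), they share the same $\rho$. The first two conditions of \eqref{reg} at $n+H-h$ and the third one at $n-H+h$ then show that $n$ is $H$-regular. For the last assertion, note that a point lies in at most two such intervals.

(iv) Write $x=\sum_{i\in\Z}a_ib^i$, completing the digits by zeros on both sides. At most $k+1$ cuts divide this two-sided word into pieces having periods at most $P$. Hence, for all but at most $2k+2$ multiples $n$ of $h$, the word $a_{n+h-1}\ldots a_{n-h}$ has a period $P'\le P$. Keep the digits $a_i$ with $i\ge n-h$ and continue them to the right with period $P'$. The resulting number $\rho$ satisfies \eqref{reg} with $q=b^{P'}-1$.
\end{proof}

In the next two propositions, $x$ and $x'$ are positive integers, $h$ is a scale, $t\ge0$ is an integer, and we assume that
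\begin{equation}\label{pair}
u:=x'/x\in\Gamma,\qquad H:=2^th,\qquad H/2<\hgt(u)\le H.
\end{equation}

\begin{proposition}\label{propS}
There exist $c_1$ in $(0,1)$, depending only on $b$ and $\Gamma$, and $h_0(t)$, depending only on $b$, $\Gamma$ and $t$, such that, if $h\ge h_0(t)$, then
$$
N(x,h)+N(x',h)\ge c_1\min\{2^t,2^{(t+J)/2}\}\,N(x,H).
$$
\end{proposition}

It will be essential that $c_1$ does not depend on $J$.

\begin{proposition}\label{propB}
There exists an effectively computable $c_2>0$, depending only on $b$, $\Gamma$ and $J$, such that
$$
N(x,h)+N(x',h)\ge c_2\,\frac{t+1}{\log(t+2)}\,N(x,2^{J+5}H).
$$
\end{proposition}

\section{Proofs of Propositions \ref{propS} and \ref{propB}}\label{sec3}

\subsection{Auxiliary results}

The first tool is a special case of a result of Evertse \cite[Corollary 1]{Ev84}, which is a consequence of the $p$-adic Subspace Theorem.

\begin{theorem}\label{evertse}
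Let $m\ge2$ be an integer and $S$ a finite set of prime numbers. There are only finitely many tuples $(z_1,\ldots,z_m)$ of integers with greatest common divisor $1$ such that $z_1+\cdots+z_m=0$, no non-empty proper subsum vanishes, and
$$
\prod_{j=1}^m\Bigl(|z_j|\prod_{p\in S}|z_j|_p\Bigr)\le\max_{1\le j\le m}|z_j|^{1/2}.
$$
\end{theorem}

We use it as follows. Suppose that $z_1+\cdots+z_m=0$, that no non-empty proper subsum vanishes, and that each $z_j$ is a nonzero integer $e_j$ multiplied by integral, possibly negative, powers of primes in $S$. Rescale the $z_j$ to integers with greatest common divisor $1$. The part prime to $S$ of the $j$-th of these integers divides $e_j$. Therefore
\begin{equation}\label{ev}
\hgt(z_i/z_j)\le\max\bigl\{C(b,S,m),\ 2\log_b|e_1\cdots e_m|\bigr\},\qquad 1\le i,j\le m.
\end{equation}

The second tool is a lower bound for linear forms in logarithms whose last coefficient is $1$. It goes back to Baker \cite{Ba73} and follows from Matveev's estimate \cite{Ma00}; see \cite[Theorem 2.2]{Bu18} or \cite[Theorem 3.1]{Bu26}.

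\begin{theorem}\label{baker}
Let $\gamma_1,\ldots,\gamma_m$ be positive rational numbers. There exists an effectively computable $C$, depending only on them, with the following property. Let $Y\ge3$, let $\gamma$ be a positive rational number whose numerator and denominator are at most $Y$, and let $n_1,\ldots,n_m$ be integers of absolute value at most $V$. If $\Lambda=\gamma_1^{n_1}\cdots\gamma_m^{n_m}\gamma-1$ is nonzero, then
$$
\log|\Lambda|\ge-C\,(\log Y)\,\log\Bigl(3+\frac{V}{\log Y}\Bigr).
$$
\end{theorem}

\subsection{Preliminaries to both proofs}\label{prelim}

Assume \eqref{pair} and write $u=u_1/u_2$ in lowest terms, so that
$$
u_1x=u_2x',\qquad 1\le u_1,u_2\le b^H.
$$
Let $n$ be a multiple of $h$ and $A\ge16$ an integer. Let $R$ be the number of multiples of $h$ in $[n-AH,n+AH]$ which are $h$-singular for $x$ or for $x'$. In this subsection we assume that
\begin{equation}\label{Rsmall}
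1\le R\le\frac{H}{4h}.
\end{equation}

The other multiples of $h$ in this interval form maximal blocks of consecutive multiples. Denote the endpoints of these blocks by
$$
\alpha_0\le\beta_0<\alpha_1\le\beta_1<\cdots<\alpha_v\le\beta_v .
$$
Then $v\le R$ and
\begin{equation}\label{blocks}
\alpha_0\le n-(A-1)H,\quad \beta_v\ge n+(A-1)H,\quad \sum_{i=1}^v(\alpha_i-\beta_{i-1})\le2Rh.
\end{equation}
By Lemma \ref{basic}(i), for $0\le i\le v$ there are a rational number $\rho_i$ and a positive integer $q_i\le b^{\theta h}$ such that
\begin{equation}\label{rho}
q_i\rho_i\in b^{\beta_i+h}\Z,\qquad |x-\rho_i|\le b^{\alpha_i-h}.
\end{equation}
Throughout, a dash denotes the corresponding object for $x'$. Put
$$
D=\prod_{i=0}^vq_iq_i',\qquad\text{so that}\qquad D\le b^{4\theta Rh}\le b^{Rh},
$$
and $y_i=D(\rho_{i-1}-\rho_i)$ for $1\le i\le v$. By \eqref{rho}, we have $|y_i|\le2Db^{\alpha_i-h}$ and
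\begin{equation}\label{yi}
y_i=e_ib^{\beta_{i-1}},\qquad e_i\in\Z,\qquad |e_i|\le Db^{\alpha_i-\beta_{i-1}}\le b^{3Rh}.
\end{equation}
The same holds for $y_i'=D(\rho'_{i-1}-\rho'_i)=e_i'b^{\beta_{i-1}}$.

\subsection{Proof of Proposition \ref{propS}}

Let $n$ be a multiple of $H$ which is $H$-singular for $x$. Define $R$ as above with $A=16$, and put
$$
\Delta=(R+\theta R^2)h.
$$
We claim that $\Delta\ge\kappa H/40$ if $h$ is large in terms of $b$, $\Gamma$ and $t$. Assume the contrary. Since $R\ge1$ by Lemma \ref{basic}(iii), condition \eqref{Rsmall} holds.

Put $w_i=D(u_1\rho_i-u_2\rho_i')$ for $0\le i\le v$. Then
\begin{equation}\label{sum}
w_v-w_0+\sum_{i=1}^vu_1y_i-\sum_{i=1}^vu_2y_i'=0.
\end{equation}
From $u_1x=u_2x'$ and \eqref{rho} we get $w_i\in b^{\beta_i}\Z$ and $|w_i|\le Db^{H+\alpha_i}$. Thus
$$
w_0=f_0b^{\alpha_0},\qquad w_v=f_1b^{\beta_v},\qquad f_0,f_1\in\Z,\qquad |f_0|,|f_1|\le b^{H+\Delta}.
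$$
By \eqref{blocks} and \eqref{yi}, the product of all the nonzero $|e_i|$ and $|e_i'|$ is at most $D^{2R}b^{4Rh}\le b^{8\Delta}$.

Split the nonzero terms of \eqref{sum} into minimal vanishing subsums. Each has at most $2R+2\le2^t$ terms. We apply \eqref{ev}, taking for $S$ the set of primes which occur in $b$ or in an element of $\Gamma$, and we choose $h_0(t)\ge C(b,S,m)$ for all $m\le2^t$. Since $h\le\Delta$, the quotient of two terms of the same subsum has height at most
\begin{equation}\label{twobounds}
\begin{cases}
16\Delta, & \text{if the subsum involves neither $w_0$ nor $w_v$},\\
20\Delta+4H\le5H, & \text{in any case.}
\end{cases}
\end{equation}

By \eqref{Rsmall}, there are indices $i_1\le i_2$ such that the block of index $i_1$ meets $[n-2H,n-H]$ and the block of index $i_2$ meets $[n+H,n+2H]$. If we had $\rho_{i_1}=\rho_{i_2}$, then \eqref{rho} would show that $n$ is $H$-regular for $x$. Hence $y_i\ne0$ for some $i$ with $i_1<i\le i_2$, and this index satisfies $|\beta_{i-1}-n|\le2H$. Consider the subsum which contains $u_1y_i$.

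If it involved $w_0$, then \eqref{blocks} and \eqref{yi} would give
$$
\hgt(u_1y_i/w_0)\ge(\beta_{i-1}-\alpha_0)-\hgt(u_1e_i/f_0)\ge13H-2H,
$$
which contradicts \eqref{twobounds}. For the same reason, it does not involve $w_v$.

Moreover, it cannot consist only of terms $u_1y_j$. Indeed, if $y_j\ne0$, then \eqref{rho} yields
$$
|y_j|\ge\frac{Db^{\beta_{j-1}+h}}{q_{j-1}q_j}\ge Db^{\beta_{j-1}}>4Db^{\alpha_{j-1}-h}\ge|y_1|+\cdots+|y_{j-1}|.
$$
So it contains a term $-u_2y_j'$. By \eqref{kappa}, \eqref{yi} and \eqref{twobounds},
$$
16\Delta\ge\hgt\Bigl(u\,b^{\beta_{i-1}-\beta_{j-1}}\,\frac{e_i}{e_j'}\Bigr)\ge\frac{\kappa H}{2}-3\Delta.
$$
This contradicts $\Delta<\kappa H/40$ and proves the claim.

The claim says that $R+2^{-J}R^2\ge\kappa2^t/40$, whence
$$
R\ge\frac{\kappa}{80}\min\{2^t,2^{(t+J)/2}\}.
$$
We sum this inequality over the $N(x,H)$ possible values of $n$. As a point belongs to at most $33$ of the intervals $[n-16H,n+16H]$, the proposition follows with $c_1=\kappa/2640$. \qed

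\subsection{Proof of Proposition \ref{propB}}

Put $L=2^{J+5}H$ and let $n$ be a multiple of $L$ which is $L$-singular for $x$. Define $R$ as in Subsection \ref{prelim} with $A=2^{J+8}$, so that $AH=8L$. By Lemma \ref{basic}(iii), we have $R\ge1$. Put
$$
E=K(R+1)^2,
$$
where $K\ge\max\{A,100/\kappa\}$ is a large integer depending only on $b$, $\Gamma$ and $J$. We claim that
\begin{equation}\label{claimB}
2^t<E^{2R+2}.
\end{equation}
This implies that $R\gg(t+1)/\log(t+2)$. The proposition then follows by summing over $n$, since a point belongs to at most $17$ of the intervals $[n-8L,n+8L]$.

Assume that \eqref{claimB} fails. Then \eqref{Rsmall} holds. We shall show that $n$ is $L$-regular for $x$, which is a contradiction.

\medskip
\noindent\emph{Step 1. A large base in which the digits are small.}
By Dirichlet's theorem on simultaneous approximation, there are integers $Q,j_1,\ldots,j_v$ such that
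$$
1\le Q\le E^R,\qquad\Bigl|Q\,\frac{\beta_{i-1}-n}{H}-j_i\Bigr|\le\frac1E,\qquad|j_i|\le AQ,\qquad1\le i\le v.
$$
Put
$$
\ell=\lceil H/Q\rceil,\qquad B=b^\ell,\qquad\mu=\ell/E,\qquad X=b^{9\mu},\qquad M=AQ/4.
$$
As $H\ge hE^{2R+2}$, we have
$$
\mu\ge hE^{R+1}\ge\max\{AQ,Rh\},\qquad\ell\le H\le Q\ell\le2H.
$$
In particular, $8Q\le X$, $X^8\le B$, $b^H\le B^Q$ and $M\ell\le AH/2$. Furthermore,
\begin{equation}\label{near}
|\beta_{i-1}-n-j_i\ell|\le\frac{H}{QE}+|j_i|\le2\mu .
\end{equation}

Let $\omega=\lceil2\mu\rceil$, so that $\omega\le3\mu$, and set
$$
\xi=Db^{\omega-n}x,\qquad\xi'=Db^{\omega-n}x'.
$$
We have
$$
\xi=Db^{\omega-n}\rho_v+\sum_{i=1}^vb^{\omega-n}y_i+Db^{\omega-n}(x-\rho_0).
$$
By \eqref{blocks} and \eqref{rho}, the first term lies in $B^M\Z$, and the last one has absolute value at most $b^{4\mu-(A-1)H}\le B^{-M}$. By \eqref{yi} and \eqref{near}, the number $b^{\omega-n}y_i$ is the product of $B^{j_i}$ and an integer of absolute value at most $b^{8\mu}$. The same is true for $\xi'$. Let $\langle z\rangle$ denote the representative of $z$ modulo $1$ in $[-1/2,1/2)$. Since $Rb^{8\mu}+1\le X$, we obtain
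\begin{equation}\label{small}
|\langle\xi B^{-j}\rangle|\le X/B,\qquad|\langle\xi'B^{-j}\rangle|\le X/B,\qquad-M<j\le M.
\end{equation}

\medskip
\noindent\emph{Step 2. A multiplier which creates a run of zeros.}
Let $g_0,\ldots,g_{8Q-1}$ be integers of absolute value at most $X$, and put $g=\sum_ig_iB^i$. Define
$$
\phi_j=\sum_{i=0}^{8Q-1}g_i\langle\xi B^{i-j}\rangle,\qquad8Q-M\le j\le M,
$$
and
$$
d_j=B\phi_{j+1}-\phi_j,\qquad8Q-M\le j<M.
$$
Then $\phi_j\equiv g\xi B^{-j}$ modulo $1$, and \eqref{small} gives $|\phi_j|\le X^3/B<1/2$. Hence $d_j$ is an integer with $|d_j|\le X^3+1/2$, and so it takes at most $X^4$ values. The $d_j$ are signed digits of $g\xi$ in base $B$. Define $\phi_j'$ and $d_j'$ in the same way, with $\xi'$ in place of $\xi$.

The $2Q$ integers $d_j,d_j'$ with $M-Q\le j<M$ depend linearly on the vector $(g_i)$, and together they take at most $X^{8Q}$ values. There are more than $X^{8Q}$ vectors with $0\le g_i\le X$. Subtracting two vectors which give the same values, we find a nonzero vector $(g_i)$, with $|g_i|\le X$, for which
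$$
d_j=d_j'=0,\qquad M-Q\le j<M.
$$
We fix this vector. Since $X\le B-1$, we have $0<|g|<B^{8Q}$.

Now $|\phi_M|=B^{-Q}|\phi_{M-Q}|<b^{-H}/2$, and likewise $|\phi_M'|<b^{-H}/2$. The number $u_1\phi_M-u_2\phi_M'$ is an integer, because $u_1\xi=u_2\xi'$, and its absolute value is less than $1$. Therefore
\begin{equation}\label{exact}
\phi_M'=u\,\phi_M.
\end{equation}

\medskip
\noindent\emph{Step 3. The run of zeros does not stop.}
We show that one of the sequences $(d_j)$ and $(d_j')$, $8Q-M\le j<M$, vanishes identically. If not, let $j$ and $j'$ be the largest indices with $d_j\ne0$ and $d'_{j'}\ne0$. Then
$$
\phi_M=B^{j-M}(d_j+\phi_j),\qquad\phi_M'=B^{j'-M}(d'_{j'}+\phi'_{j'}),
$$
and \eqref{exact} gives
$$
\Lambda:=u\,b^{\ell(j-j')}\,\frac{d_j}{d'_{j'}}-1=\frac{1+\phi'_{j'}/d'_{j'}}{1+\phi_j/d_j}-1.
$$
Thus $d_j/d'_{j'}$ is positive and
$$
|\Lambda|\le4X^3/B\le B^{-1/2}=b^{-E\mu/2}.
$$
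Also $|d_j|,|d'_{j'}|\le X^4$, so that $\hgt(d_j/d'_{j'})\le36\mu\le36H/E<\kappa H/2$. By \eqref{kappa} and \eqref{pair}, this shows that $\Lambda\ne0$.

We apply Theorem \ref{baker}, taking for the $\gamma_i$ a basis of $\Gamma$ together with $b$, and with $\gamma=d_j/d'_{j'}$ and $Y=X^4=b^{36\mu}$. In the rest of this step, implied constants depend only on $b$ and $\Gamma$. Since $\ell|j-j'|\le2M\ell\le AH$, we can take $V\ll AH$, and then
$$
\frac{V}{\log Y}\ll\frac{AH}{\mu}\le AQE\le E^{R+2}.
$$
We get $E\mu\ll\mu(R+1)\log E$. As $R+1=\sqrt{E/K}$ and $\log E\le\sqrt E$, it follows that $\sqrt K\ll1$. This is false if $K$ has been chosen large enough.

\medskip
\noindent\emph{Step 4. Conclusion.}
By Step 3, one of $|\phi_M|$ and $|\phi_M'|$ is at most $B^{8Q-2M}$. By \eqref{exact}, we have $|\phi_M|\le B^{9Q-2M}$ in both cases. Write $g\xi B^{-M}=z+\phi_M$ with $z$ in $\Z$, and put
$$
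q=|g|Db^\omega,\qquad\rho=\frac{z\,b^nB^M}{gDb^\omega}.
$$
Then
$$
1\le q\le b^{16H+4\mu}\le b^{32H}=b^{\theta L},\qquad q\rho\in b^{n+M\ell}\Z,\qquad|x-\rho|\le b^{n-(M-9Q)\ell}.
$$
Since $(M-9Q)\ell\ge(2^{J+6}-9)H\ge L$, the integer $n$ is $L$-regular for $x$. This contradiction proves \eqref{claimB} and the proposition. \qed

\section{Proofs of Theorem \ref{main} and of the corollaries}\label{sec4}

\subsection{Choice of the parameters}

Fix $\eps>0$ and put $\sigma=r+\eps$. As $\sigma>1$, we can choose $\lambda$ with $1/\sigma<\lambda<1$. Put $C_1=2-\log_2c_1$, and recall that this number does not depend on $J$. Below, $\tau$ and $\delta$ run through integers.

We first choose $J\ge2C_1$ so large that
\begin{equation}\label{chooseJ}
\sum_{\tau\ge J}\ \sum_{\delta\ge\tau/2}\bigl(100\cdot2^{\delta+C_1}\bigr)^r\,2^{-\sigma\delta}\le\frac14.
\end{equation}
This is possible because the left-hand side is $O(2^{-\eps J/2})$. It fixes $\theta$, the function $N(x,h)$ and the constant $c_2$. Next, we choose an integer $T>J$ so large that
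\begin{equation}\label{chooseT1}
c_2\,\frac{t+1}{\log(t+2)}\ge4(t+J+5)^\lambda\qquad\text{for all }t>T,
\end{equation}
and
\begin{equation}\label{chooseT2}
\sum_{\tau>T}\ \sum_{\delta\ge\lambda\log_2\tau}\bigl(1600\cdot4^J\bigr)^r\,2^{-\sigma\delta}\le\frac14.
\end{equation}
This is possible because $\lambda<1<\lambda\sigma$. For $\tau\ge J$, put
$$
\psi(\tau)=\begin{cases}\tau/2,&\tau\le T,\\ \lambda\log_2\tau,&\tau>T,\end{cases}
\qquad
W(\tau,\delta)=\begin{cases}(100\cdot2^{\delta+C_1})^r,&\tau\le T,\\ (1600\cdot4^J)^r,&\tau>T.\end{cases}
$$
Then \eqref{chooseJ} and \eqref{chooseT2} give
\begin{equation}\label{half}
\sum_{\tau\ge J}\ \sum_{\delta\ge\psi(\tau)}W(\tau,\delta)\,2^{-\sigma\delta}\le\frac12.
\end{equation}
Finally, let $h_1$ be a scale at least equal to $h_0(1),\ldots,h_0(T)$. All these parameters, and the implied constants in the next two subsections, depend only on $b$, $\Gamma$ and $\eps$.

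\subsection{A covering lemma}

Let $a$ be a positive integer and let $\mathcal X$ be the set of integers in $a\Gamma$, endowed with the distance $\hgt(x'/x)$. It is isometric to a subset of a normed space of dimension $r$. Hence the following holds.

\begin{itemize}
\item[($*$)] For real numbers $\eta>0$ and $Z\ge1$, a subset of $\mathcal X$ of diameter at most $Z\eta$ is a union of at most $(5Z)^r$ sets of diameter at most $\eta$.
\end{itemize}

\noindent Indeed, a comparison of volumes shows that a maximal family of its points at mutual distances greater than $\eta/2$ has at most $(4Z+1)^r$ elements.

For $x$ in $\mathcal X$ and integers $d,t$ with $2^d\ge h_1$ and $t\ge0$, put
$$
\nu_x(d)=\lfloor\log_2N(x,2^d)\rfloor,\qquad\delta_x(d,t)=\nu_x(d)-\nu_x(d+t).
$$
By Lemma \ref{basic}, we have $\nu_x(d)\ge0$ and
\begin{equation}\label{mono}
\delta_x(d,t)\le\delta_x(d,t')+1\qquad\text{for }t\le t'.
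\end{equation}
Let $\tau_x(d)$ be the least integer $\tau\ge J$ such that $\delta_x(d,\tau)\ge\psi(\tau)$, with $\tau_x(d)=\infty$ if there is none.

\begin{lemma}\label{cover}
Let $2^d\ge h_1$. Let $\mathcal Y$ be a subset of $\mathcal X$ on which $\nu_x(d)$ is constant and $\tau_x(d)$ takes a constant value $\tau$.
\begin{enumerate}
\item[(i)] If $\tau=\infty$, then $\mathcal Y$ has diameter at most $2^{d+J}$.
\item[(ii)] Assume that $\tau$ is finite, that $\delta_x(d,\tau)$ takes a constant value $\delta$ on $\mathcal Y$, and that $\mathcal Y$ has diameter at most $2^{d+\tau}$. Then $\mathcal Y$ is a union of at most $W(\tau,\delta)$ sets of diameter at most $2^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,x'$ in $\mathcal Y$ be at distance greater than $2^d$, and define $t\ge1$ by
$$
2^{d+t-1}<\hgt(x'/x)\le2^{d+t}.
$$
We have $N(x,2^d)+N(x',2^d)<2^{\nu_x(d)+2}$. If $t\le T$, then Proposition \ref{propS} gives
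$$
\delta_x(d,t)\ge\min\{t,(t+J)/2\}-C_1.
$$
If $t>T$, then Proposition \ref{propB} and \eqref{chooseT1} give
$$
\delta_x(d,t+J+5)\ge\lambda\log_2(t+J+5).
$$
Using \eqref{mono}, the inequality $J\ge2C_1$ and the definition of $\tau$, we deduce that
\begin{itemize}
\item[(a)] if $t\le J$, then $t\le\delta_x(d,J)+C_1+1$;
\item[(b)] if $J\le t\le T$, then $\tau\le t$;
\item[(c)] if $t>T$, then $\tau\le t+J+5$.
\end{itemize}
Assertion (i) follows from (b) and (c). For (ii), we distinguish three cases.

If $\tau=J$, then every pair has $t\le J$. By (a), the diameter of $\mathcal Y$ is at most $2^{d+\delta+C_1+1}$, and we conclude by ($*$).

If $J<\tau\le T$, we split $\mathcal Y$ into at most $10^r$ parts of diameter at most $2^{d+\tau-1}$. Within a part we have $t<\tau$, and so $t<J$ by (b). Moreover, $\delta_x(d,J)<J/2\le\delta$ by the definition of $\tau$. Thus, by (a), each part has diameter at most $2^{d+\delta+C_1+1}$. By ($*$), it is a union of at most $(10\cdot2^{\delta+C_1})^r$ sets of diameter at most $2^d$.

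If $\tau>T$, we split $\mathcal Y$ into at most $(5\cdot2^{J+6})^r$ parts of diameter at most $2^{d+\tau-J-6}$. Within a part we have $t+J+5<\tau$, and so $t<J$ by (b) and (c). By ($*$), each part is a union of at most $(5\cdot2^J)^r$ sets of diameter at most $2^d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We show that every scale $h\ge h_1$ satisfies
\begin{equation}\label{series}
\sum_{x\in\mathcal X}N(x,h)^{-\sigma}\ll h^r.
\end{equation}
Write $h=2^{d_0}$. For $x$ in $\mathcal X$, define successively
$$
\tau_i=\tau_x(d_i),\qquad\delta_i=\delta_x(d_i,\tau_i),\qquad d_{i+1}=d_i+\tau_i,\qquad i=0,1,\ldots,
$$
as long as $\tau_x(d_i)$ is finite. Since $\delta_i\ge\psi(\tau_i)>0$, the non-negative integers $\nu_x(d_i)$ decrease strictly. So the process stops at an index $m\ge0$ with $\tau_x(d_m)=\infty$. Put $\nu=\nu_x(d_m)$, and call
$$
(\tau_0,\delta_0,\ldots,\tau_{m-1},\delta_{m-1};\nu)
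$$
the \emph{type} of $x$. The type determines all the $d_i$ and all the $\nu_x(d_i)$. In particular,
$$
\log_2N(x,h)\ge\nu_x(d_0)=\nu+\delta_0+\cdots+\delta_{m-1}.
$$

By Lemma \ref{cover}(i) and ($*$), the set of elements of a given type is a union of at most $(5\cdot2^J)^r$ sets of diameter at most $2^{d_m}$. Apply Lemma \ref{cover}(ii) with $d=d_{m-1},\ldots,d_0$ in turn. We find that this set is a union of at most $(5\cdot2^J)^r\prod_{i<m}W(\tau_i,\delta_i)$ sets of diameter at most $h$. Each of the latter has $O(h^r)$ elements, by ($*$), since distinct elements of $\mathcal X$ are at distance at least $\log_b2$. Summing over all the types, we get
$$
\sum_{x\in\mathcal X}N(x,h)^{-\sigma}\ll h^r\sum_{\nu\ge0}2^{-\sigma\nu}\sum_{m\ge0}\Bigl(\sum_{\tau\ge J}\ \sum_{\delta\ge\psi(\tau)}W(\tau,\delta)\,2^{-\sigma\delta}\Bigr)^m,
$$
and \eqref{series} follows from \eqref{half}.

Now let $h$ be the smallest scale with $h\ge\max\{h_1,2^JP\}$, so that $h\ll P$. By Lemma \ref{basic}(iv), every $(k,P)$-simple element of $\mathcal X$ contributes at least $(2k+2)^{-\sigma}$ to the sum in \eqref{series}. Hence there are $O(P^rk^{r+\eps})$ such elements. \qed

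\subsection{Proofs of Corollaries \ref{corset} and \ref{corS}}

Theorem \ref{thm3}, applied with $\eps/2$, shows that the number of $m$ with $s_2(3^m)\le M^{1-\eps}$ is $O_\eps(M^{(1-\eps)(1+\eps/2)})$. This gives Corollary \ref{corset}.

For Corollary \ref{corS}, choose a prime divisor $p_0$ of $b$, outside $S$ if possible. Let $\Gamma$ be the group generated by $S\setminus\{p_0\}$. It has rank $r$ and satisfies the hypothesis of Theorem \ref{main}. It contains $\gg k^r$ integers below $b^k$, none of which is divisible by $b$. This proves the lower bound.

If $p_0\notin S$, then the upper bound is the case $a=P=1$ of Theorem \ref{main}. Otherwise, all the prime divisors of $b$ lie in $S$. Let $e_0$ be the exponent of $p_0$ in $b$. Every integral $S$-unit $x$ lies in $b^{n(x)}p_0^e\,\Gamma$ for some integers $n(x)\ge0$ and $0\le e<e_0$. Take finitely many integral $S$-units $x$, not divisible by $b$ and with at most $k$ nonzero digits, and let $n^*$ be the largest of the $n(x)$. The integers $b^{n^*-n(x)}x$ are distinct, they have at most $k$ nonzero digits, and they lie in the union of the $e_0$ sets $b^{n^*}p_0^e\,\Gamma$. Since the constant in Theorem \ref{main} is independent of $a$, their number is $O(k^{r+\eps})$. \qed

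\section{Concluding remarks}\label{sec5}

Take $J=2$ and $x=1$ in Proposition \ref{propB}, and use Lemma \ref{basic}(iv). We find that a $(k,P)$-simple integer in $\Gamma$ with $n$ digits satisfies
$$
\log(n/P)\le Ck\log(k+1),
$$
where $C$ is effectively computable in terms of $b$ and $\Gamma$. For powers of $3$ in base $2$, the case $P=1$ is Stewart's bound, up to the value of the constant, and the case $k=1$ is \cite[Theorem 1.6]{Bu26}. Proposition \ref{propB} can thus be seen as a local form of these two results.

\medskip

Our method does not improve the order of Stewart's bound for an individual power of $3$. Theorem \ref{thm3} says that the powers with few nonzero digits are as rare as expected, up to a factor $k^\eps$, but it does not locate them. The constant in Theorem \ref{main} is ineffective, and the only reason for this is the threshold $h_0(t)$ in Proposition \ref{propS}.

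\medskip

We do not know whether $F(k)=O(k)$. This would imply that a positive proportion of the binary digits of $3^m$ are nonzero for a set of exponents $m$ of positive lower density.

\end{document}
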